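\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\IDz}{\mathrm{I}\Delta_0}
\newcommand{\IOpen}{\mathrm{IOpen}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\ATR}{\mathsf{ATR}_0}

\title{A Topological Tennenbaum Theorem\\ for Bounded Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

This paper strengthens the following theorem of Glazer
\cite[Theorem 2]{Glazer}, which settled a problem of Enayat, Hamkins, and
Wcis\l{}o \cite{EHW}.

\head{Theorem (Glazer).} \emph{If a model of $\IDz+\Exp$ has an uncountable
Polish space as its universe and both of its operations are Borel, then both
operations are discontinuous.}

\medskip

We show that one can drop both the axiom $\Exp$ and the Borel hypothesis. Call
a commutative operation $*$ \emph{separately continuous} if every translation
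$x\mapsto a*x$ is continuous. Our main result, Theorem 2, is that an
uncountable model of $\IDz$ carries no Polish topology in which either
operation is separately continuous. Nothing is assumed about the other
operation. For addition, Theorem 1 gives the same conclusion for models of open
induction, which removes the hypothesis of Borel multiplication from
\cite[Corollary 1]{Glazer}.\footnote{Both $\IOpen$ and $\IDz$ are taken to
include $\PA^-$, the theory of nonnegative parts of discretely ordered rings.}

Theorem 2 is the topological counterpart of McAloon's extension of Tennenbaum's
Theorem to $\IDz$ \cite{McAloon}. Theorem 3 limits how much further the
theories can be weakened: the result for addition fails for $\PA^-$, and the
result for multiplication fails for $\IOpen$. We also answer both questions
left open in \cite{Glazer}.

\head{Questions (Glazer).} \emph{(1) Does $\ATR$ suffice to prove the theorem
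above? (2) Can a model of Presburger arithmetic on an uncountable Polish space
have continuous addition?}

\medskip

Both answers are positive, by Theorem 4 and Theorem 3(a) respectively. Until
the discussion of $\ATR$ near the end, the metatheory is $\mathsf{ZFC}$. Our
references for standard facts are \cite{Kechris} for descriptive set theory and
\cite{HP} for arithmetic. We identify subsets of $\omega$ with points of
$2^\omega$, and compute differences in the ordered ring associated with a
model.

\head{Theorem 1.} \emph{Let $\mathcal M=(M,+,\cdot)\models\IOpen$ be
uncountable. Then $+$ is not separately continuous in any Polish topology on
$M$.}

\medskip

We divide the proof into three lemmas, stated so that they apply to
multiplication as well. An \emph{admissible monoid} is a commutative
cancellative monoid with a Polish topology in which its operation is separately
continuous. The operation of such a monoid is Borel: we have
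$xy=\lim_k\alpha_k(x)y$, where $\alpha_k(x)$ is the first point of a fixed
dense sequence within $2^{-k}$ of $x$.

Lemma 1 adapts the limit construction of \cite{Glazer}, which in essence uses
only separate continuity. The use of a bounded sequence of increasing scales in
Lemma 3 is also Glazer's idea.

\head{Lemma 1.} \emph{Let $S$ be an admissible monoid. For $n<\omega$, let
$a_n$ be a non-isolated point of a subspace $B_n\subseteq S$. Suppose some
$m\in S$ is divisible by $a_0\cdots a_{n-1}$ for every $n$. Then there are
$b_n\in B_n\setminus\{a_n\}$ and a continuous map $r\mapsto z_r$ from
$2^\omega$ to $S$ such that}
\begin{equation}\label{cube}
a_n z_{r\cup\{n\}}=b_n z_r\qquad\text{whenever } n\notin r.
\end{equation}

\head{Proof of Lemma:} Fix a complete metric $d$ on $S$. Write
$m=w_na_0\cdots a_{n-1}$, so that $w_n=a_nw_{n+1}$. Given
$b_0,\dots,b_{n-1}$, define for $\sigma\subseteq n$
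$$\pi^n_\sigma=\prod_{i\in\sigma}b_i\prod_{i\in n\setminus\sigma}a_i,
\qquad y^n_\sigma=w_n\pi^n_\sigma=a_nw_{n+1}\pi^n_\sigma .$$
By continuity of finitely many translations, we can choose
$b_n\in B_n\setminus\{a_n\}$ with
$$d(a_nw_{n+1}\pi^n_\sigma,\ b_nw_{n+1}\pi^n_\sigma)<2^{-n}
\qquad\text{for all }\sigma\subseteq n.$$
Then $y^{n+1}_\sigma=y^n_\sigma$ and
$d(y^n_\sigma,y^{n+1}_{\sigma\cup\{n\}})<2^{-n}$. So the locally constant maps
$r\mapsto y^n_{r\cap n}$ converge uniformly to a continuous map
$r\mapsto z_r$. If $n\notin r$ and $k>n$, then
$a_ny^k_{(r\cup\{n\})\cap k}=b_ny^k_{r\cap k}$. Letting $k\to\infty$ gives
\eqref{cube}. $\square$

\medskip

The next lemma is known. It says that the anti-lexicographic order $\le_0$ has
no Borel linearization; see Kanovei \cite{Kanovei}. It replaces the
probabilistic argument of \cite{Glazer}, and we include the proof for use in
Theorem 4.

\head{Lemma 2.} \emph{There is no Borel total preorder $\preceq$ on $2^\omega$
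such that $\sigma0t\prec\tau1t$ for all $t\in2^\omega$ and all finite strings
$\sigma,\tau$ of equal length.}

\head{Proof of Lemma:} Let a prime denote bitwise complement. The Borel set
$A=\{r:r\preceq r'\}$ and its image under $r\mapsto r'$ cover $2^\omega$. So
$A$ is nonmeager, hence comeager in some cylinder $[\sigma]$. Choose $t$ such
that $\sigma1t$ and $\sigma1t'$ both lie in $A$. Then
$$\sigma1t\preceq\sigma'0t'\prec\sigma1t'\preceq\sigma'0t\prec\sigma1t,$$
which is impossible. $\square$

\head{Lemma 3.} \emph{Let $L$ be an initial segment of a model of $\IOpen$,
closed under addition, and let $S$ be an admissible monoid. Suppose
$e:(L,+)\to S$ and $v:S\to(L,+)$ are homomorphisms, $v\circ e$ is the identity,
and the relation $v(x)\le v(y)$ is Borel on $S$. Then $L$ is countable.}

\head{Proof of Lemma:} Assume $L$ is uncountable. We first find $c\in L$ with
$[0,c]$ uncountable. The Borel equivalence relation $v(x)=v(y)$ has uncountably
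many classes, so by Silver's theorem there is a continuous $k:2^\omega\to S$
with $v\circ k$ injective. The Borel set $\{(r,s):v(k(r))\le v(k(s))\}$ and its
reflection cover the square, so it is nonmeager. By the Kuratowski--Ulam
theorem, its section at some $s$ is nonmeager, hence uncountable. Take
$c=v(k(s))$.

Define
$$c_0=c,\qquad c_{n+1}=\lfloor\sqrt{c_n}\rfloor,\qquad
d_0=1,\qquad d_{n+1}=d_nc_{n+1}.$$
Every $x\le c_n$ has the form $y^2+y_1+y_2$, with
$y_1,y_2\le y=\lfloor\sqrt x\rfloor\le c_{n+1}$. By induction, each $[0,c_n]$
is uncountable. Also $d_{n+1}c_{n+1}\le d_nc_n$, so $d_n\le c$ for all $n$.
Hence
$$X_n=\{d_ni:i<c_{n+1}\}\subseteq[0,\,d_{n+1}-d_n]$$
is an uncountable subset of $L$.

The set $B_n=e[X_n]$ is uncountable, so it has a non-isolated point $a_n$.
Since $\sum_{i<n}v(a_i)\le d_n-1<c$, the element $e(c)$ is divisible by
$a_0\cdots a_{n-1}$. Let $b_n$ and $z_r$ be given by Lemma 1, and put
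$h_n=v(b_n)-v(a_n)$. This is a difference of distinct members of $X_n$, so
$d_n\le|h_n|\le d_{n+1}-d_n$. In particular,
$$\sum_{i<n}|h_i|\le d_n-1<|h_n|.$$
Let $E=\{n:h_n<0\}$ and $f(r)=v(z_{r\triangle E})$. By \eqref{cube},
$f(r\cup\{n\})-f(r)=|h_n|$ whenever $n\notin r$. Thus, for strings
$\sigma,\tau$ of length $n$,
$$f(\tau1t)-f(\sigma0t)\ge|h_n|-\sum_{i<n}|h_i|>0.$$
The Borel total preorder $f(r)\le f(s)$ now contradicts Lemma 2. $\square$

\head{Proof of Theorem 1:} Otherwise $(M,+)$ is an admissible monoid. The
relations $x\le y$ and $x>y$ are defined by $\exists z\,(x+z=y)$ and
$\exists z\ne0\,(y+z=x)$. Both are analytic, so both are Borel. By Lemma 3,
with $L=M$ and with $e$ and $v$ the identity, $M$ is countable. $\square$

\medskip

For multiplication, Lemma 3 will apply to the $2$-adic valuation and show that
the model has only countably many logarithms. Under $\Exp$ this finishes the
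proof. In $\IDz$ it does not, since an uncountable model can have countably
many logarithms (this follows from \cite{PM}). Here we need a different
contradiction. We encode numbers as products of small primes, using an
error-correcting code. The redundancy of the code yields a single number with
infinitely many coprime factors that can be perturbed independently (Claim 3).
The resulting limits define too many sets of small primes.

\head{Theorem 2.} \emph{Let $\mathcal M=(M,+,\cdot)\models\IDz$ be uncountable,
and give $M$ any Polish topology. Then neither $+$ nor $\cdot$ is separately
continuous.}

\medskip

We recall the arithmetic that will be used. The graph of exponentiation has a
$\Delta_0$ definition, and the usual laws hold wherever the values exist
\cite[\S V.3]{HP}. The set
$$L=\{x\in M:2^x\text{ exists}\}$$
is an initial segment closed under addition, and each $y>0$ has a logarithm
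$\lg y=\lfloor\log_2y\rfloor\in L$. Every $y>1$ has a prime divisor, and
B\'ezout's identity holds. So for each prime $p\in M$ there is a
$\Delta_0$-definable valuation $v_p$, which is a homomorphism from
$(M\setminus\{0\},\cdot)$ to $(L,+)$. Definitions may always use parameters.

Call $x\in M$ \emph{small} if $x\le\ell^k$ for some $\ell\in L$ and some
standard $k$. The following is due to Paris, Wilkie, and Woods \cite{PWW}; see
also \cite[\S2 and Theorem 6.3]{Jerabek}.

\head{Fact.} \emph{Let $Z$ be small, and let $f(i,\bar x)$ be a
$\Delta_0$-definable function with values below $Z$. Then
$\sum_{i<n}f(i,\bar x)$, for $n\le Z$, is a $\Delta_0$-definable function of
$n$ and $\bar x$ satisfying the usual recursion in $n$.}

\medskip

The ordinary rules for comparing and rearranging such sums follow by
$\Delta_0$-induction. In particular, each $\Delta_0$-definable
$G\subseteq[0,Z)$ has an internal cardinality $\#G\le Z$, and $G\subsetneq G'$
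implies $\#G<\#G'$ for such sets.

\head{Proof of Theorem 2:} Addition is covered by Theorem 1. Assume that
multiplication is separately continuous. Then the open subspace
$S=M\setminus\{0\}$ is an admissible monoid under multiplication.

\head{Claim 1:} For each prime $p$, the relation $v_p(x)\le v_p(y)$ is Borel on
$S$. Moreover, $L$ is countable.

\head{Proof of Claim:} The set $pS$ is a continuous injective image of $S$, so
it is Borel. We have
$$v_p(x)\le v_p(y)\iff\exists u,w\in S\ (u\notin pS\ \wedge\ uy=wx).$$
For the forward direction take $u=x/p^{v_p(x)}$, and for the converse apply
$v_p$. So the relation is analytic. Its negation is $v_p(py)\le v_p(x)$, which
is analytic too, so the relation is Borel. Now apply Lemma 3 with $e(x)=2^x$
and $v=v_2$. $\square$

\medskip

A number below $\ell^k$ is determined by its $k$ digits in base $\ell$, so only
countably many numbers are small.

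Next we need a supply of small primes. Lower bounds of this kind are known
\cite[\S\S3, 6]{Jerabek}. A crude one suffices, and we prove it by a device of
Erd\H{o}s.

\head{Claim 2:} If $N$ is small and nonstandard, then
$\#\{p<N^9:p\text{ prime}\}\ge N$.

\head{Proof of Claim:} Suppose not. Let $t=2N$, $x=t^8$, and $Q=x+t<N^9$. For
$1\le y\le Q$ put
$$\lambda(y)=\sum_{p\le Q\text{ prime}}v_p(y)\lg p .$$
Since $2^{\lg p}\le p\le4^{\lg p}$, induction on $y$ (splitting off a prime
factor) gives $2^{\lambda(y)}\le y\le4^{\lambda(y)}$. So for $1\le i\le t$ we
have $\lambda(i)\le\lg t$ and $\lambda(x+i)\ge4\lg t$.

For each prime $p\le Q$, let $i_p$ be the least $i\in[1,t]$ maximizing
$v_p(x+i)$. Let $H$ be the set of $i\in[1,t]$ not of the form $i_p$. By our
supposition, $\#H>N$. For $i\in H$, the number $p^{v_p(x+i)}$ divides both
$x+i$ and $x+i_p$, so $v_p(x+i)\le v_p(|i-i_p|)$. Each value of $|i-i_p|$
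arises at most twice, and therefore
$$\sum_{i\in H}v_p(x+i)\le2\sum_{j=1}^tv_p(j).$$
Multiplying by $\lg p$ and summing over $p$, we obtain
$$4N\lg t<\sum_{i\in H}\lambda(x+i)\le2\sum_{j=1}^t\lambda(j)\le4N\lg t,$$
a contradiction. $\square$

\medskip

Since $M=\bigcup_{\ell\in L}[0,2^\ell)$ and $L$ is countable, we can fix
$\ell\in L$ with $[0,2^\ell)$ uncountable. Increasing $\ell$ by a factor of at
most $2$, assume $\ell=2^b$. Note that $b$ is nonstandard. Let $u$ be the least
power of $2$ with $bu\ge2\ell$. Then $u\le\ell$ and $bu<4\ell$, and $u$ is
nonstandard because $b^2\le\ell$. Put $Y=\ell^{99}$. Then $Y$ is small,
$Y^u=2^{99bu}$ exists, and
\begin{equation}\label{half}
\ell^{u/2}=2^{bu/2}\ge2^\ell .
\end{equation}

By Claim 2 and the Fact, there is an increasing $\Delta_0$-definable sequence
$\langle p_j:j<\ell^{11}\rangle$ listing the first $\ell^{11}$ primes, all of
which are below $Y$. For $i<u$ and $t<\ell^{10}$ let
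$$q_i=p_{\ell+i},\qquad P(i,t)=p_{i\ell^{10}+t}.$$
The map $P$ is injective, and Claim 2 gives $\ell<q_i<(2\ell)^9<\ell^{10}$.

Let $J\subseteq[0,u)$ be an interval of length $j$, and let $f$ be an injective
$\Delta_0$-definable map from $J$ to the primes below $Y$. By
$\Delta_0$-induction along $J$, with quantifiers bounded by $Y^u$, there is a
squarefree number $\prod_{i\in J}f(i)\le Y^j$ whose prime divisors are exactly
the values of $f$. It divides every common multiple of these values, and it is
at least $\ell^j$ if they all exceed $\ell$. For $g<2^\ell$ we may therefore
define
$$m_J(g)=\prod_{i\in J}P(i,\,g\bmod q_i),\qquad
B_J=\{m_J(g):g<2^\ell\}\subseteq S .$$
The sequence of residues $g\bmod q_i$ is the familiar Chinese remainder code of
$g$ (see \cite{GRS}). For standard $n\ge1$, the \emph{blocks of level $n$} are
the $2^n$ consecutive intervals of length $u/2^n$ that partition $[0,u)$.

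\head{Claim 3:} There are $g<2^\ell$ and pairwise disjoint blocks
$\langle J_n:n<\omega\rangle$ such that each $m_{J_n}(g)$ is a non-isolated
point of $B_{J_n}$.

\head{Proof of Claim:} We first check that $g$ is determined by the values
$m_J(g)$ on any half of the blocks of a given level. If $m_J(g)=m_J(g')$, then
$g\equiv g'\pmod{q_i}$ for all $i\in J$ by injectivity of $P$, so
$\prod_{i\in J}q_i$ divides $g-g'$. These products are coprime for disjoint
blocks. So if equality holds on half of the blocks of some level, then $g-g'$
has a divisor which is at least $\ell^{u/2}$. By \eqref{half}, $g=g'$.

Call $J$ \emph{rigid for $g$} if $m_J(g)$ is isolated in $B_J$. There are
countably many blocks, and each $B_J$ has countably many isolated points. By
the previous paragraph, only countably many $g$ have a level at which at least
half of the blocks are rigid. Fix any other $g<2^\ell$.

Recursively choose a block $J_n$ of level $n+2$ which is not rigid for $g$ and
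is disjoint from $J_0,\dots,J_{n-1}$. This is possible because the earlier
choices meet a fraction $\sum_{i<n}2^{-i-2}<\frac12$ of the blocks of level
$n+2$, and fewer than half of the blocks of that level are rigid. $\square$

\medskip

Let $a_n=m_{J_n}(g)$. These are pairwise coprime divisors of $m_{[0,u)}(g)$, so
Lemma 1 applies. It gives $b_n\in B_{J_n}\setminus\{a_n\}$ and a continuous map
$r\mapsto z_r$ satisfying \eqref{cube}. For primes $p<Y$ let
$$\delta_n(p)=v_p(b_n)-v_p(a_n),\qquad
G_n=\{p<Y\text{ prime}:\delta_n(p)\ne0\}.$$
Since $a_n$ and $b_n$ are distinct squarefree products of primes $P(i,t)$ with
$i\in J_n$, the sets $G_n$ are nonempty and pairwise disjoint.

\head{Claim 4:} There is an infinite $W\subseteq\omega$ such that, for every
$A\subseteq W$, the set $G_A=\bigcup_{n\in A}G_n$ is $\Delta_0$-definable in
$\mathcal M$.

\head{Proof of Claim:} For a prime $p<Y$, let
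$$\varphi_p(r)=v_p(z_r)-\sum_{n\in r}\delta_n(p).$$
At most one term of the sum is nonzero. By Claim 1, $\varphi_p$ has countable
range and Borel fibers. By \eqref{cube}, it is invariant under finite changes
to $r$. Some fiber is nonmeager, and the topological zero-one law makes that
fiber comeager. There are only countably many $p<Y$. So there are dense open
sets $U_k\subseteq2^\omega$ such that every $\varphi_p$ is constant on
$D=\bigcap_kU_k$.

Build disjoint sets $s,W\subseteq\omega$ by finite extensions. At stage $k$,
put the first unused position into $W$. Then append to $s$ a finite string
$\rho$ such that $[\sigma\rho]\subseteq U_k$ for each of the finitely many
strings $\sigma$ on the positions used so far. In the end $W$ is infinite, and
$s\cup A\in D$ for all $A\subseteq W$.

For such $A$, the equation $\varphi_p(s\cup A)=\varphi_p(s)$ reads
$v_p(z_{s\cup A})-v_p(z_s)=\sum_{n\in A}\delta_n(p)$. Hence
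$$G_A=\{p<Y\text{ prime}:v_p(z_{s\cup A})\ne v_p(z_s)\},$$
a $\Delta_0$ definition with parameters $Y$, $z_s$, and $z_{s\cup A}$.
$\square$

\medskip

Identifying $W$ with $\mathbb Q$ and taking Dedekind cuts, we get a chain of
continuum many subsets of $W$. The map $A\mapsto\#G_A$ is strictly increasing
along this chain. But its values lie in the countable set $[0,Y]$. This
contradiction proves Theorem 2. $\square$

\medskip

We now give the two counterexamples. The first puts a topology on a well-known
ring. The second combines Wilkie's method of constructing models of open
induction \cite{Wilkie} with H.~Friedman's observation that models generated by
indiscernibles indexed by the reals are Borel (see \cite{Steinhorn}).

\head{Theorem 3.} \emph{Each of the following exists on some uncountable
locally compact Polish space:}

\emph{(a) a model of $\PA^-$ and of Presburger arithmetic in which $+$ and
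$\cdot$ are both continuous;}

\emph{(b) a model of $\IOpen$ in which $\cdot$ is continuous and $+$ is Borel.}

\head{Proof:} (a) Order $R=\mathbb Z+X\mathbb R[X]$ by the sign of the leading
coefficient. This is a discretely ordered ring with
$R/nR\cong\mathbb Z/n\mathbb Z$ for all $n\ge1$. So its nonnegative part $M$
satisfies $\PA^-$ and Presburger arithmetic. Sorting polynomials by degree and
listing their coefficients identifies $M$ with the topological sum
$$\mathbb N\ \sqcup\ \bigsqcup_{n\ge1}
\bigl(\mathbb Z\times\mathbb R^{n-1}\times(0,\infty)\bigr).$$
The point $0$ is isolated. For nonzero elements, leading coefficients never
cancel, so the degrees of a sum and of a product depend only on the degrees of
the arguments. The coefficients of the result are polynomials in those of the
arguments. Thus both operations are continuous.

\medskip

(b) An element of an ordered field is \emph{finite} if its absolute value is
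below some natural number. A \emph{good pair} $(K,T)$ consists of a real closed
field $K$ and a set $T$ of positive elements, such that every nonconstant
polynomial over $\mathbb Q$ takes infinite values at tuples of distinct members
of $T$. In particular, $T$ is algebraically independent. Call the pair
\emph{full} if every element of $K$ is at finite distance from an element of
$\mathbb Q[T]$.

\head{Claim 1:} For every infinite cardinal $\kappa$ there is a full good pair
with $|K|=|T|=\kappa$.

\head{Proof of Claim:} Order $\mathbb Q(t_\alpha:\alpha<\kappa)$ so that each
$t_\alpha$ exceeds the field generated by its predecessors. Its real closure,
with $T=\{t_\alpha:\alpha<\kappa\}$, is a good pair.

Now let $(K,T)$ be good, and suppose $\xi>0$ is not at finite distance from any
element of $\mathbb Q[T]$. Let $f=\sum_{j\le k}f_jX^j\in\mathbb Q[T][X]$ have
degree $k\ge1$. Then $f(\xi+\theta)$ is finite for at most $k$ rationals
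$\theta$. Otherwise, by interpolation, all coefficients of $f(\xi+X)$ would be
finite, including $f_k$ and $kf_k\xi+f_{k-1}$. Then $f_k$ would be a nonzero
rational, and $\xi$ would be at finite distance from
$-f_{k-1}/(kf_k)\in\mathbb Q[T]$.

By compactness, some real closed extension $K'$ of the same cardinality
contains $\theta\in[0,1]$ such that $f(\xi+\theta)$ is infinite for every such
$f$. The pair $(K',T\cup\{\xi+\theta\})$ is good. Good pairs are closed under
unions of chains, so $\omega$ rounds of $\kappa$ such steps produce a full
pair. $\square$

\head{Claim 2:} There is a full good pair in which $K$ is a standard Borel
space, the operations and order are Borel, and $T$ is an uncountable Borel set.

\head{Proof of Claim:} Consider the first-order theory of good pairs equipped
with an injection $K\to T$, and add Skolem functions. Fullness amounts to
omitting one type. Morley \cite{Morley} showed that if a countable Skolemized
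theory has arbitrarily large models omitting a type, then for any linear order
it has a model which omits the type and is generated by indiscernibles of that
order type. By Claim 1, we obtain a full good pair generated by indiscernibles
indexed by $\mathbb R$. The injection makes $T$ uncountable.

Treat the indiscernibles of rational index as constants, and enumerate the
terms. Each element of $K$ has a \emph{name} $(\tau,\bar x)$, where $\tau$ is a
term and $\bar x$ is an increasing tuple of irrationals. Whether a formula
holds of some named elements depends only on the terms and on the order of the
indices involved, so it is a Borel condition on the names.

Suppose two names have the same value, and some irrational occurs in the first
but not the second. By indiscernibility, it can be replaced by a nearby
rational without changing the value. So each element has a unique shortest
tuple, and this is a subtuple of the tuple in each of its names. Select the
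name with this tuple and the least possible term. To decide whether a name is
selected, one need only compare it with the countably many names built on its
subtuples. So the selected names form a Borel set, which we identify with $K$.
$\square$

\medskip

Fix such a pair. Let $R$ be the ring of polynomials in $\mathbb Q[T]$ with
integer constant term, and let $M$ be its nonnegative part. Goodness implies
that $R$ is discretely ordered. Fullness implies that each element of $K$ lies
in $[a,a+1)$ for some $a\in R$. By Shepherdson's theorem \cite{Shepherdson},
the nonnegative part of such an integer part of a real closed field satisfies
$\IOpen$.

For $k\in\mathbb Z$, let $\Pi_k$ be the set of positive, nonconstant,
irreducible elements of $\mathbb Z[T]$ with constant term $k$. If every one of
its variables occurs in a polynomial, then evaluating it on increasing tuples
from $T$ is an injective Borel map. It follows that $\Pi_k$ is Borel. It is
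uncountable, as it includes $T+k$. So there is a Borel bijection $\pi$ from
$C=\bigcup_k[2k,2k+1]\subseteq\mathbb R$ onto $\bigcup_k\Pi_k$ which maps each
$[2k,2k+1]$ onto $\Pi_k$.

Let $C_n\subseteq\mathbb R^n$ be the closed set of nondecreasing $n$-tuples
from $C$, and give $\mathbb Q_{>0}$ the discrete topology. By unique
factorization, the map
$$(q,x_1,\dots,x_n)\mapsto q\,\pi(x_1)\cdots\pi(x_n)$$
is a Borel bijection from the locally compact Polish space
$\mathbb Q_{>0}\times\bigsqcup_{n\ge0}C_n$ onto the positive part of
$\mathbb Q[T]$. Transfer the topology along this map. Multiplication is
continuous, since it multiplies the rational coordinates and merges the sorted
tuples. The constant term is locally constant, so $M\setminus\{0\}$ is a clopen
subspace. Add $0$ as an isolated point. The resulting topology on $M$ has the
Borel sets inherited from $K$, so addition is Borel. $\square$

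\head{Optimization.} The comprehension used in \cite{Glazer} beyond $\ATR$
comes from treating exponentiation as a $\mathbf\Delta^1_2$ function. In fact
it is Borel, and this lets us answer Glazer's first question.

\head{Theorem 4.} \emph{Glazer's theorem, as stated at the start of this paper,
is provable in $\ATR$.}\footnote{Here $\IDz+\Exp$ is taken in a finitely
axiomatized form, and a set is uncountable if no sequence covers it.}

\head{Proof:} The theory $\ATR$ proves Suslin's theorem, the perfect set
theorem for analytic sets, and $\Sigma^1_1$ choice
\cite[\S\S V.3, V.4, V.8]{Simpson}. The last gives comprehension and induction
on $\omega$ for Borel properties. The Baire property of a Borel set is obtained
by arithmetical transfinite recursion on its code. Finally, a total function
with analytic graph is Borel by Suslin's theorem. Such a function can be
iterated $\omega$ times, by one recursion along $\omega$ consecutive copies of
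the well-ordering underlying its code.

Let $\mathcal M$ be as in Glazer's theorem. Gaifman and Dimitracopoulos
\cite{GD} showed that in $\IDz+\Exp$ every $\Sigma_1$ formula is equivalent to
an existential one. Applied to $y=2^x$, this shows that exponentiation has an
analytic graph. So does $v_2$, since $v_2(y)=x$ if and only if
$\exists w\,(y=2^x(2w+1))$. Thus both functions are Borel, as are the order,
truncated subtraction, integer division, and integer square root.

Suppose one of the operations is continuous. If it is addition, let $S=(M,+)$
and let $e$ and $v$ be the identity. If it is multiplication, let
$S=(M\setminus\{0\},\cdot)$, $e(x)=2^x$, and $v=v_2$. We go through the proof
of Lemma 3 with $L=M$.

To find $c$, replace Silver's theorem by the perfect set theorem for $M$, and
pull the order of $M$ back to $2^\omega$. The resulting relation contains a
dense $G_\delta$ subset of some basic open box. A sufficiently generic section
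of this $G_\delta$ set is a dense $G_\delta$ subset of a cylinder, hence
uncountable. This gives $c$. The sequences $\langle c_n\rangle$ and
$\langle d_n\rangle$ are obtained by iterating a Borel function.

The uncountability of $[0,c_n]$ was proved by an induction that is not
available here, so we argue directly. Suppose a sequence covers $[0,c_n]$. By
iteration, close it under $+$ and $\cdot$ to get a countable set $N$. If
$x=y^2+y_1+y_2\notin N$, where $y=\lfloor\sqrt x\rfloor$ and
$y_1=\min(y,x-y^2)$, let $F(x)$ be the first of $y,y_1,y_2$ outside $N$. Put
$F(x)=0$ for $x\in N$. Then $F$ is Borel. Take $x\in[0,c]\setminus N$. Borel
induction gives $F^j(x)\in[0,c_j]\setminus N$ for all $j$, which is absurd for
$j=n$.

The sets $B_n=e[X_n]$ are uniformly analytic. They are uncountable, since the
Borel map $y\mapsto\lfloor v(y)/d_n\rfloor$ sends $B_n$ onto $[0,c_{n+1})$. By
the perfect set theorem, each $B_n$ contains a point $a_n$ and a sequence of
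other points converging to $a_n$. Use $\Sigma^1_1$ choice to select these for
all $n$ at once. The elements $w_n=e(c-\sum_{i<n}v(a_i))$ are again obtained by
iteration.

In Lemma 1, take $b_n$ to be the first suitable term of the sequence chosen for
$a_n$. As the operation of $S$ is continuous, this construction is arithmetical
in the data already chosen. The set $E$ exists by Borel comprehension, and the
inequalities for $h_n$ and $f$ follow by Borel induction. Lemma 2 uses only the
Baire property of one Borel set and the Baire category theorem. So the
contradiction is reached in $\ATR$. $\square$

\head{Further work.} For multiplication, Theorems 2 and 3 place the dividing
line between $\IOpen$ and $\IDz$. Wilmers \cite{Wilmers} showed that the
intermediate theory $\mathrm{IE}_1$ of bounded existential induction has no
computable nonstandard model.

\head{Question 1.} Can an uncountable model of $\mathrm{IE}_1$ have continuous
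multiplication in some Polish topology?

\medskip

Our proof of Theorem 2 uses Silver's theorem, and picks points from sets that
need not be analytic when only one operation is Borel. Theorem 4 therefore
leaves the following open.

\head{Question 2.} Does $\ATR$ prove Theorem 2 for models of $\IDz$ whose
operations are both Borel?

\end{document}
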